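\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Continuous rational functions over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be a valued field. A {\it continuous rational function} on $K^n$
is a continuous function $F:K^n\to K$ for which there are polynomials $A$
and $B\neq 0$ such that $F=A/B$ wherever $B$ does not vanish. It may be
impossible to choose $B$ without zeros. If $k$ is any field and
$K=k((t))$, then
$$
\frac{x^3}{x^2-ty^2},
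$$
with the value $0$ at the origin, is an example.

A function $f$ on an algebraic set $Z\subset K^n$ is {\it hereditarily
rational} if each irreducible algebraic subset of $Z$ has a nonempty
Zariski open subset on which $f$ is regular. We say that $K$ has the
{\it extension property} if every continuous, hereditarily rational
function on every algebraic set $Z\subset K^n$ is the restriction of a
continuous rational function on $K^n$.

Koll\'ar and Nowak proved that $\R$ and the finite extensions of $\Q_p$
have this property \cite[Thm.9, Prop.14]{KN}. They expected it to hold for
further complete valued fields. As a basic requirement on the field they
proposed the {\it density property:}
\begin{enumerate}
\item[(DP)] On a smooth, irreducible $K$-variety $Y$, the $K$-points of
any nonempty Zariski open subset are dense in $Y(K)$.
\end{enumerate}
Equivalently, no smooth curve has an isolated $K$-point
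\cite[Sec.3]{Now20}. This note studies the following problems.

\begin{ques}\label{q}
Let $K$ be a valued field and $Z\subset K^n$ an algebraic set.
\begin{enumerate}
\item Which functions on $Z$ extend to continuous rational functions on
$K^n$?
\item Which fields have the extension property? Is this decided by (DP)?
\item If $f$ is regular outside an algebraic subset $W\subset Z$, can its
extension be chosen to be regular outside $W$?
\end{enumerate}
\end{ques}

We answer these for all fields with an absolute value and for all
Henselian fields, of any characteristic and any rank. To treat both
classes together, {\it we fix throughout a Henselian valued field $L$ that
contains $K$ as a dense subfield.} One can take $L=K$ if $K$ is Henselian,
and the completion $L=\hat K$ in the case of an absolute value.

Section 1 consists of examples. Question \ref{q}.1 is settled in
Section 2. If $L$ is separably closed, only regular functions extend.
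Otherwise, by Theorem~\ref{main.thm}, a function extends iff it is
hereditarily rational and stays continuous when $K$-points are approached
through $L$-points. This applies, for example, to $\Q$ with any of its
absolute values.

In Section 3 we prove that {\it $K$ has the extension property iff $L$ is
not separably closed and the following approximation property holds}
(Theorem~\ref{fields.thm}).
\begin{enumerate}
\item[(AP)] If $Y$ is a smooth $K$-variety and $Y(K)$ is Zariski dense in
$Y$, then $Y(K)$ is dense in $Y(L)$.
\end{enumerate}
In particular, {\it a Henselian field has the extension property iff it is
not separably closed.} Condition (DP) is neither sufficient nor necessary,
even for subfields of $\R$.

Section 4 shows that {\it Question \ref{q}.3 has a positive answer for all
continuous, hereditarily rational $f$ iff $K$ is Henselian, not separably
closed, and $\hat K$ is separable over $K$} (Theorem~\ref{sharp.thm}).

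Since only the topology matters, these results also cover every valuation
with a rank one coarsening. We do not treat the remaining valued fields,
those that have no such coarsening and are not dense in their
Henselization.

The closest earlier work is due to Nowak. He proved the extension theorem,
with the control of regularity, for Henselian fields of equicharacteristic
zero that are not algebraically closed \cite{Now17, Now20}. His proof rests
on a closedness theorem and a \L{}ojasiewicz inequality, both obtained
through quantifier elimination. He points out in \cite{Now13} that the
tools he needs are also available over locally compact fields. For other
fields of positive residue characteristic we know of no earlier result.
The general theory of these functions over $\R$ is developed in
\cite{FHMM}. Banecki \cite{Ban} extends rational functions of class $C^k$
from smooth real varieties; differentiability is not considered here.

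Our induction, and the idea of multiplying by a rational cut-off function,
are taken from \cite[Prop.10]{KN}. The new point is that continuity of the
extension can be read off from Hensel's lemma, used with a polynomial loss
near the singular set as in Greenberg \cite{Gre} and Elkik \cite{Elk}. No
blow-up and no quantifier elimination is needed.

\medskip
{\it Conventions.} A valuation $|\cdot|$ is a nontrivial absolute value or
a nontrivial Krull valuation, written multiplicatively. For vectors,
$|x|=\max_i|x_i|$. We write $a\lesssim b$ if $a\leq |c|\,b$ for some
$c\in K^*$ that does not depend on the variable points, and $a\asymp b$ if
also $b\lesssim a$.

An Archimedean field is called Henselian if it is a real closed subfield
of $\R$ or an algebraically closed subfield of $\C$. In all cases the
valuation of $L$ extends uniquely to $\bar L$, the implicit function
theorem holds over $L$, and so $L$ satisfies (DP); see \cite{Now16}.

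For an algebraic set $Z\subset K^n$, let $I(Z)$ be the ideal of all
polynomials vanishing on $Z$ and $Z_L\subset L^n$ the zero set of $I(Z)$.
Smoothness refers to the variety defined by $I(Z)$. Its $K$-points are
Zariski dense, hence it is geometrically reduced and its smooth locus is
Zariski dense. We write $\Sing Z$ for the set of non-smooth points of $Z$.
A function is {\it regular} at $a\in Z$ if it equals $p/q$ on a Zariski
neighborhood of $a$ in $Z$, where $p,q$ are polynomials and $q(a)\neq 0$.

Since $A/B$ is continuous where $B\neq0$, we have the following.
\begin{enumerate}
\item[$(*)$] Let $F=A/B$ be a continuous rational function on $K^n$ and let
$K$ be dense in a valued field $K'$. Then $A(x)/B(x)\to F(w)$ as
$x\in (K')^n$, with $B(x)\neq 0$, tends to $w\in K^n$.
\end{enumerate}

\section{Examples}

We start with the fields for which there is nothing new to extend.

\begin{exmp}\label{sepcl.exmp}
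Assume that $L$ is separably closed. We claim that
\begin{enumerate}
\item every continuous rational function on $K^n$ is regular, and
\item $K$ does not have the extension property.
\end{enumerate}

Proof. The field $L$ is dense in $\bar L$. Indeed, if $q$ is a power of the
characteristic and $b\in L$, the roots of $X^q+\epsilon X-b$ lie in $L$ for
$\epsilon\in L^*$ and tend to $b^{1/q}$ as $\epsilon\to0$. Thus $K$ is
dense in $\bar L$.

Let $F=A/B$ be continuous with $A,B$ coprime, and suppose that $B(0)=0$.
After a linear change of coordinates $B$ is monic in $x_n$, and the
resultant $R(x')$ of $A$ and $B$ with respect to $x_n$ is nonzero. Take
$x'$ near $0$ with $R(x')\neq0$. As $B(x',0)$ is small, $B(x',\cdot)$ has a
small root $x_n\in\bar L$, and $A(x',x_n)\neq 0$. So $A/B$ is unbounded
near the origin of $\bar L^n$, contrary to $(*)$. This proves (1).

On the cusp $\{(s^2,s^3):s\in K\}$ the function $s$ is continuous and
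hereditarily rational, but not regular. This proves (2). \qed
\end{exmp}

The next two fields are built by the familiar method of adjoining generic
points. They show that (DP) and the extension property are independent.

\begin{exmp}[(DP) is not sufficient]\label{dp.exmp}
Let $E$ be the elliptic curve
$$
y^2=x(x^2+4x+1).
$$
Then $E(\R)$ has two components, one of them an oval on which $x<0$. The
oval has no rational point. Indeed, if $x=-m/n$ with $m,n>0$ coprime, then
$mn(4mn-m^2-n^2)$ is a nonzero square. Its three factors are pairwise
coprime, so the last one is a square. But it is $2$ or $3$ modulo $4$.

We construct countable fields $\Q=K_0\subset K_1\subset\cdots\subset\R$
such that the oval has no $K_i$-point. Suppose that we are given a smooth,
irreducible affine curve $C$ over $K_i$, a point $c\in C(K_i)$ and a
rational $\epsilon>0$. Choose $c'\in C(\R)$ within $\epsilon$ of $c$, on
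the same connected component, and not algebraic over $K_i$. Set
$K_{i+1}:=K_i(c')\cong K_i(C)$. Each point of $E(K_{i+1})$ is $\phi(c')$ for
some $K_i$-morphism $\phi:C\to E$. It lies on the same component as
$\phi(c)\in E(K_i)$, hence not on the oval.

There are countably many triples $(C,c,\epsilon)$ at each stage, so we can
arrange that each one is eventually used. Then $K:=\bigcup K_i$ satisfies
(DP). In particular $E(K)$ is infinite, yet it misses the oval.

Now consider
$$
Z:=\bigl(ty^2=x(x^2+4xt+t^2)\bigr)\subset K^3
\quad\mbox{and}\quad f:=\frac{t^2}{x+t},
$$
where $f:=0$ if $t=0$. At the points of $Z$ with $t\neq0$ we have
$x/t\geq0$, so $|f|\leq|t|$. Thus $f$ is continuous and hereditarily
rational. However, $f$ has a pole along the real line $x=-t$,
$y=\sqrt2\,t$, whose nonzero points are smooth on $Z_\R$. By
Proposition~\ref{restr.prop} below, $f$ does not extend to $K^3$.
\end{exmp}

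\begin{exmp}[(DP) is not necessary]
We again build countable fields $\Q=K_0\subset K_1\subset\cdots\subset\R$.
This time we are given a smooth, irreducible affine $K_i$-variety $Y$ with
Zariski dense $K_i$-points, and a nonempty set $\Omega$ from a countable
base of open sets of $Y(\R)$. By Baire's theorem some $y\in\Omega$ lies on
no proper $K_i$-subvariety. Set $K_{i+1}:=K_i(y)\cong K_i(Y)$. We arrange
that every pair $(Y,\Omega)$ is eventually used and put $K:=\bigcup K_i$.

A $K_i$-variety with a $K_{i+1}$-point receives a rational map from $Y$, so
it has a $K_i$-point. By induction, a $K_i$-variety with a $K$-point has a
$K_i$-point. Hence a variety with Zariski dense $K$-points has Zariski
dense $K_i$-points for large $i$, and so (AP) holds with $L=\R$. By
Theorem~\ref{fields.thm}, $K$ has the extension property.

On the other hand, the curve $x^4+y^4=1$ has exactly 4 rational points.
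Their complement has no $\Q$-point, hence no $K$-point. So (DP) fails.
\end{exmp}

Finally, here are two fields that have the extension property, but for
which Question \ref{q}.3 has a negative answer by Theorem~\ref{sharp.thm}.

\begin{exmp}[Totally real numbers]
Let $K\subset\R$ be the field of totally real algebraic numbers. We use a
theorem of Moret-Bailly \cite[Thm.1.3]{MB89}. Let $Y$ be smooth and
geometrically connected over a number field $k$, and let
$\Omega_v\subset Y(k_v)$ be nonempty open sets for finitely many places
$v$. Then $Y$ has a point over a finite extension $k'$, in which these $v$
split completely, whose images under the $k$-embeddings $k'\to k_v$ lie in
$\Omega_v$.

Applied to the real places of a totally real field of definition, this
shows that $Y(K)$ is dense in $Y(\R)$ whenever $Y$ is smooth, irreducible
and has a $K$-point. Thus $K$ satisfies (AP) and (DP). It is not real
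closed since $\sqrt[3]2\notin K$.

This field also answers the question on descent left open in
\cite[Sec.3]{KN}. The pull-back of $y^4/(x^3-2y^3)$ to the blow-up of the
origin is regular at all $K$-points and vanishes on the exceptional curve.
Still, this function is unbounded near $0\in K^2$. So, under (DP),
continuity need not descend along a proper birational morphism of smooth
varieties.
\end{exmp}

\begin{exmp}[An inseparable completion]
The following classical field is Henselian and not separably closed. Take
$s\in\F_p[[t]]$ transcendental over $\F_p(t)$ and let
$K\subset\F_p((t))$ be the Henselization of $\F_p(t,s^p)$. Then $s^p\in K$
and $s\in\hat K\setminus K$, so $\hat K$ is not separable over $K$.
\end{exmp}

\section{Extending hereditarily rational functions}

Example \ref{dp.exmp} suggests that continuity should be tested on
$L$-points.

\begin{defn}\label{Lcont.defn}
Let $f$ be hereditarily rational on $Z\subset K^n$ and let $Y\subset Z$ be
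an irreducible algebraic subset. Then $f$ agrees with a rational function
$f_Y$ on a nonempty Zariski open subset of $Y$. Let $Y^*$ be the set of
smooth points of $Y_L$ at which $f_Y$ is regular. We call $f$
{\it $L$-continuous} if, for every such $Y$ and every $w\in Y$,
$$
f_Y(z)\to f(w)\quad\mbox{as $z\in Y^*$ tends to $w$.}
$$
The condition is empty if $w$ is not in the closure of $Y^*$.

It suffices to check this for the $z\in Y^*$ with $e(z)\neq0$, where
$e\notin I(Y)$ is any given polynomial. Indeed, these points are dense in
$Y^*$ by (DP) for $L$, and $f_Y$ is continuous on $Y^*$. In particular,
sums and differences of $L$-continuous functions are $L$-continuous. So are
their restrictions to algebraic subsets.
\end{defn}

The first half of the next result is a form of \cite[Prop.7]{KN}.

\begin{prop}\label{restr.prop}
Every continuous rational function $F$ on $K^n$ is hereditarily rational
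and $L$-continuous.
\end{prop}

Proof. Write $F=A/B$ and let $Y\subset K^n$ be irreducible. Pick $y_0\in Y$
and $v\in K^n$ with $B(y_0+v)\neq0$, and expand
$$
A(x+sv)=\textstyle{\sum}_j a_j(x)s^j,\qquad
B(x+sv)=\textstyle{\sum}_j b_j(x)s^j .
$$
Not all $b_j$ vanish at $y_0$, so there is a least $k$ with
$b_k\notin I(Y)$. Let $y\in Y$ satisfy $b_k(y)\neq0$. Since
$F(y+sv)\to F(y)$ as $s\to0$, we get $a_j(y)=0$ for $j<k$ and
$F(y)=a_k(y)/b_k(y)$. Thus $F$ is hereditarily rational and $F_Y=a_k/b_k$.

As $Y$ is irreducible, we also get $a_j\in I(Y)$ for $j<k$. Therefore
$$
F_Y(z)=\lim_{s\to0}\frac{A(z+sv)}{B(z+sv)}
\quad\mbox{for all $z\in Y_L$ with $b_k(z)\neq0$.}
$$
By $(*)$, the right-hand side tends to $F(w)$ as $z$ tends to $w\in Y$.
\qed
\medskip

These necessary conditions are also sufficient, which answers
Question \ref{q}.1.

\begin{thm}\label{main.thm}
Assume that $L$ is not separably closed. For a function $f$ on an algebraic
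set $Z\subset K^n$, the following are equivalent.
\begin{enumerate}
\item $f$ is hereditarily rational and $L$-continuous.
\item $f$ extends to a continuous, hereditarily rational function on every
algebraic set $X$ with $Z\subset X\subset K^n$.
\item $f$ extends to a continuous rational function on $K^n$.
\end{enumerate}
\end{thm}

Proof. Taking $X=K^n$ shows (2) $\Rightarrow$ (3), and (3) implies (1) and
(2) by Proposition~\ref{restr.prop}. The implication (1) $\Rightarrow$ (3)
is the case $W=Z$ of the next statement. \qed

\begin{prop}\label{main.prop}
Assume that $L$ is not separably closed. Let $W\subset Z\subset K^n$ be
algebraic sets with $\Sing Z\subset W$. Let $f$ be a hereditarily rational,
$L$-continuous function on $Z$ that is regular on $Z\setminus W$. Then $f$
extends to a continuous rational function on $K^n$ that is regular on
$K^n\setminus W$.
\end{prop}

We need three lemmas. The first adds a size estimate to the forms used in
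\cite[Lem.13]{KN}.

\begin{lem}\label{form.lem}
Assume that $L$ is not separably closed. For every $r$ there is a form
$\Phi\in K[x_0,\dots,x_r]$ of some degree $d\geq2$ such that
$$
\Phi(1,0,\dots,0)=1\quad\mbox{and}\quad
|\Phi(x)|\asymp|x|^d\ \mbox{ on } L^{r+1}.
$$
\end{lem}

Proof. Let $g\in L[t]$ be monic, irreducible and separable of degree
$e\geq2$, and let $\alpha\neq\alpha'$ be two of its roots. Since $L$ is
Henselian, all roots of $g$ have the same distance from a given $t\in L$.
Hence $|\alpha-\alpha'|\lesssim|t-\alpha|$, which gives
$$
|g(t)|=|t-\alpha|^e\asymp\max(1,|t|)^e .
$$
The estimate $|g(t)|\asymp\max(1,|t|)^e$ survives a small change of the
non-leading coefficients, so we may take $g\in K[t]$. Then
$\Phi_1(x_0,x_1):=x_1^eg(x_0/x_1)$ works for 2 variables, and
$\Phi_{k+1}(x',x''):=\Phi_1\bigl(\Phi_k(x'),\Phi_k(x'')\bigr)$ works for
$2^{k+1}$ variables. Superfluous variables are set to $0$. \qed
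\medskip

Below, $\Phi$ denotes such a form in sufficiently many variables, the
unused ones being $0$.

Note that our results apply to quasi-projective varieties as well. If
$X=\bar X\setminus(g_0=\cdots=g_r=0)$ with $\bar X$ projective and the
$g_i$ forms of equal degree, then
$\bar X\setminus(\Phi(g_0,\dots,g_r)=0)$ is an affine open subset of $X$
that contains $X(K)$.

\begin{lem}[Cut-off]\label{cut.lem}
Let $h=(h_1,\dots,h_r)$ generate $I(Z)$, let $P,Q$ be polynomials over $K$
and set $W:=Z\cap(Q=0)$. Assume that there are a subset $S\subset Z_L$ and
an integer $m\geq 1$ such that the following hold for every $w\in W$.
\begin{enumerate}
\item $P(z)/Q(z)\to0$ as $z\in S$, with $Q(z)\neq0$, tends to $w$.
\item For every $x\in K^n$ close to $w$ with $Q(x)\neq0$ and
$|h(x)|\leq|Q(x)|^m$, there is a $z\in S$ with $|z-x|\lesssim|Q(x)|^2$.
The implied constant may depend on $w$.
\end{enumerate}
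Then
$$
F:=\frac{P\,Q^{(m+1)d-1}}{\Phi\bigl(Q^{m+1},h_1,\dots,h_r\bigr)},
$$
extended by $0$ on $W$, is continuous on $K^n$. It is regular on
$K^n\setminus W$ and equals $P/Q$ on $Z\setminus W$.
\end{lem}

Proof. The denominator vanishes exactly on $W$ and equals $Q^{(m+1)d}$ on
$Z$. So we only have to show that $F(x)\to0$ as $x\notin W$ tends to
$w\in W$. If $Q(x)=0$ then $F(x)=0$, so assume that $Q(x)\neq0$. By
Lemma~\ref{form.lem},
$$
|F|\lesssim\frac{|P|\,|Q|^{(m+1)d-1}}{\max\bigl(|Q|^{m+1},|h|\bigr)^d}.
$$

If $|h(x)|>|Q(x)|^m$, this gives $|F(x)|\lesssim|P(x)|\,|Q(x)|^{d-1}$,
which tends to $0$.

If $|h(x)|\leq|Q(x)|^m$, it gives $|F(x)|\lesssim|P(x)/Q(x)|$. Take $z$ as
in (2); it also tends to $w$. Both $|P(x)-P(z)|$ and $|Q(x)-Q(z)|$ are
$\lesssim|Q(x)|^2$. In particular $Q(z)\neq0$ for $x$ close to $w$, and
$c:=P(z)/Q(z)$ tends to $0$ by (1). From
$$
P(x)-cQ(x)=\bigl(P(x)-P(z)\bigr)-c\bigl(Q(x)-Q(z)\bigr)
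$$
we get $|P(x)/Q(x)-c|\lesssim|Q(x)|$. Thus $F(x)\to0$ in this case too.
\qed
\medskip

The third lemma is the standard Newton form of Hensel's lemma. We include
the proof to make the uniformity visible.

\begin{lem}\label{newton.lem}
Let $g=(g_1,\dots,g_c)$ be polynomials on $L^n$ and $\Delta$ a $c\times c$
minor of their Jacobian matrix. Let $x$ vary in a bounded subset of $L^n$.
If $\Delta(x)\neq0$ and $|g(x)|/|\Delta(x)|^2$ is below a fixed positive
bound, then $g$ has a zero $z\in L^n$ with
$|z-x|\lesssim|g(x)|/|\Delta(x)|$.
\end{lem}

Proof. We move only the $c$ coordinates that belong to $\Delta$. Let $M$ be
the corresponding Jacobian matrix at $x$, let $M'$ be its adjugate and put
$\delta:=\Delta(x)$. Then
$$
g(x+\delta y)=g(x)+\delta My+\delta^2R_x(y),
$$
where $R_x$ has only terms of degree $\geq2$, with coefficients bounded
independently of $x$. So $g(x+\delta y)=0$ is equivalent to
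$$
y+M'R_x(y)=b,\quad\mbox{where } b:=-M'g(x)/\delta^2 .
$$
A fixed rescaling of $y$ and $b$ makes the coefficients of $M'R_x$ small.
For small $b$, Hensel's lemma then gives a solution with
$|y|\lesssim|b|$. In the Archimedean case the contraction principle gives
one over $\hat L$. It is a nondegenerate zero, hence algebraic over $L$,
hence in $L^c$. Take $z:=x+\delta y$. \qed
\medskip

Proof of Proposition \ref{main.prop}. We use Noetherian induction on $Z$,
the case $Z=\emptyset$ being trivial. There is a nonempty Zariski open
subset of $Z$ that is smooth and on which $f$ is regular. If $W=Z$, we
replace $W$ by the complement of this subset. So we may assume that
$W\neq Z$.

By induction, applied to the pair $W\subset W$, the function $f|_W$ has a
continuous rational extension $F_1$ that is regular outside $W$. By
Proposition~\ref{restr.prop}, $f-F_1|_Z$ again satisfies our assumptions.
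Thus we may assume that $f$ vanishes on $W$.

For every $a\in Z\setminus W$ there are polynomials $p_a,q_a$ such that
$$
q_a(a)\neq0,\quad q_a|_W=0\quad\mbox{and}\quad
q_af=p_a\ \mbox{ on all of } Z\setminus W .
$$
To get them, write $f=p/q$ on a Zariski neighborhood $U\subset Z\setminus W$
of $a$, and multiply $p,q$ by a polynomial that vanishes on $Z\setminus U$
but not at $a$. Finitely many of the $q_a$, say $q_0,\dots,q_s$, have $W$ as
their common zero set in $Z$. Write $\Phi=\sum_j x_j\Psi_j$ and set
$$
Q:=\Phi(q_0,\dots,q_s),\qquad
P:=\textstyle{\sum}_j\Psi_j(q_0,\dots,q_s)\,p_j .
\eqno{(\ref{main.prop}.1)}
$$
Then $Z\cap(Q=0)=W$ and $f=P/Q$ on $Z\setminus W$.

So far smoothness played no role. We use it to choose the $q_a$ more
carefully. Let $h$ generate $I(Z)$ and let $c$ be the codimension of $Z$ at
the smooth point $a$. By the Jacobian criterion there are a $c$-tuple $g$
of the $h_i$, a $c\times c$ minor $\Delta$ of its Jacobian matrix and a
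polynomial $u$ such that
$$
\Delta(a)u(a)\neq0\quad\mbox{and}\quad u\cdot I(Z)\subset(g_1,\dots,g_c).
$$
We multiply $p_a$ and $q_a$ by $\Delta u$ before forming $P$ and $Q$.

\medskip
{\it Claim.} The assumptions of Lemma~\ref{cut.lem} hold with $m=3$ and
with $S$ the set of smooth points of $Z_L$.
\medskip

Given the Claim, Lemma~\ref{cut.lem} provides the required extension.

To check (\ref{cut.lem}.1), let $z\in S$ with $Q(z)\neq0$. It is a smooth
point of $Y_L$ for one of the finitely many irreducible components $Y$ of
$Z$. Then $Q\notin I(Y)$, so $f_Y=P/Q$ and $z\in Y^*$. If $z$ is close to
$w$ then $w\in Y$. Thus $P(z)/Q(z)\to f(w)=0$ by $L$-continuity.

To check (\ref{cut.lem}.2), let $x$ be close to $w$, with $Q(x)\neq 0$ and
$|h(x)|\leq|Q(x)|^3$. Choose $j$ such that $|q_j(x)|$ is maximal, and let
$g,\Delta,u$ be the data that belong to $q_j$. Since $x$ stays bounded and
$\Delta u$ divides $q_j$,
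$$
|Q(x)|\lesssim|q_j(x)|^d\lesssim|q_j(x)|
\lesssim\min\bigl(|\Delta(x)|,|u(x)|\bigr).
\eqno{(\ref{main.prop}.2)}
$$
Hence $|g(x)|/|\Delta(x)|^2\lesssim|Q(x)|$, which tends to $0$. By
Lemma~\ref{newton.lem}, $g$ has a zero $z\in L^n$ with
$|z-x|\lesssim|Q(x)|^2$. The values of $\Delta$ and $u$ at $z$ differ from
those at $x$ by $\lesssim|Q(x)|^2$, so they are nonzero by
(\ref{main.prop}.2). Now $u(z)\neq0$ shows that $z\in Z_L$ and that $g$
generates $I(Z)$ near $z$. Then $\Delta(z)\neq0$ shows that $z\in S$. \qed
\medskip

Note that the exponent $m=3$ does not depend on $Z$ or $f$. Over $\R$,
where $\Phi$ can be a sum of squares, every step of the induction uses the
formula $F=PQ^7/\bigl(Q^8+\sum h_i^2\bigr)$.

\section{Fields with the extension property}

For Question \ref{q}.2, it remains to decide when continuity implies
$L$-continuity.

\begin{thm}\label{fields.thm}
The following are equivalent.
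\begin{enumerate}
\item $K$ has the extension property.
\item $L$ is not separably closed and {\rm (AP)} holds.
\end{enumerate}
If they hold, and a continuous, hereditarily rational function on $Z$ is
regular outside an algebraic subset $W\supset\Sing Z$, then it has an
extension that is regular on $K^n\setminus W$.
\end{thm}

Proof. Assume (2). Let $f$ be continuous and hereditarily rational on $Z$,
and let $Y\subset Z$ be irreducible. Choose a smooth, dense open subvariety
$U$ of the variety defined by $I(Y)$ such that $f_Y$ is regular on $U$ and
$f=f_Y$ on $U(K)$. By (AP), $U(K)$ is dense in $U(L)$. So an inequality
$|f_Y-f(w)|\leq\epsilon$ that holds on $U(K)$ near $w$ also holds on $U(L)$
near $w$. Thus $f$ is $L$-continuous, and Proposition~\ref{main.prop} gives
(1) and the last assertion.

Assume (1). By Example~\ref{sepcl.exmp}, $L$ is not separably closed.
Suppose that (AP) fails. Passing to an affine open subset, we get an
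irreducible algebraic set $Y\subset K^m$ and a smooth point $a\in Y_L$ such
that $1\lesssim|y-a|$ for $y\in Y$. We first construct a regular function
that is bounded away from $0$ on $K$-points but has a zero over $L$.

The function $\theta(s):=s/\Phi(1,s)$ is bounded on $L$ and satisfies
$\theta(0)=0$, $\theta'(0)=1$. By the implicit function theorem,
$\theta(L)$ contains a neighborhood of $0$. Let $\theta$ act on $L^m$
coordinatewise. Choose a small $\lambda\in K^*$, and then $b\in K^m$ so
close to $a$ that $a-b=\lambda\theta(s_0)$ for some $s_0\in L^m$. Set
$$
\phi(y,s):=\Phi\bigl(y-b-\lambda\theta(s)\bigr)
=\Phi\bigl((y-a)+\lambda\theta(s_0)-\lambda\theta(s)\bigr).
$$
This is a rational function over $K$ that is regular on $L^{2m}$, and
$\phi(a,s_0)=0$. If $\lambda$ is small enough, then $1\lesssim|\phi|$ on
$Y\times K^m$.

Let $Z\subset K^{2m+1}$ be the Zariski closure of the image of
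$K\times Y\times K^m$ under
$$
(t,y,s)\mapsto(t,ty,ts).
$$
Then $Z$ is irreducible, and this map is an isomorphism over $t\neq0$.
Define $f:=t/\phi(y,s)$ where $t\neq0$ and $f:=0$ where $t=0$. Since
$|f|\lesssim|t|$, the function $f$ is continuous and hereditarily rational.

By (DP) for $L$, there are smooth points $(y,s)$ of $Y_L\times L^m$ with
$\phi(y,s)\neq0$ arbitrarily close to $(a,s_0)$. For any fixed $t\neq0$,
however small, $t/\phi$ is unbounded on them. Thus $f$ is not
$L$-continuous at the origin. By Proposition~\ref{restr.prop} it does not
extend, a contradiction. \qed

\begin{cor}\label{hens.cor}
A Henselian valued field has the extension property iff it is not separably
closed. A field that is complete for an absolute value has it iff it is not
algebraically closed.
\end{cor}

Proof. Take $L=K$; then (AP) is trivial. A separably closed field is dense
in its algebraic closure, so a complete one is algebraically closed. \qed

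\section{Regularity of the extension}

Over $\R$, the assumption $\Sing Z\subset W$ can be dropped
\cite[Prop.10]{KN}. We now find all the fields for which this is so.

\begin{thm}\label{sharp.thm}
The following are equivalent.
\begin{enumerate}
\item For all algebraic sets $W\subset Z\subset K^n$, every continuous,
hereditarily rational function on $Z$ that is regular on $Z\setminus W$
extends to a continuous rational function on $K^n$ that is regular on
$K^n\setminus W$.
\item $K$ is Henselian and not separably closed, and $\hat K$ is separable
over $K$.
\end{enumerate}
\end{thm}

Proof. Assume (2) and take $L=K$. Let $f$ be as in (1). By
Theorem~\ref{fields.thm}, $f|_W$ has an extension that is regular outside
$W$. This settles the case $W=Z$. Otherwise we subtract this extension and
assume that $f|_W=0$. Write $f=P/Q$ as in (\ref{main.prop}.1). We apply
Lemma~\ref{cut.lem} with $S=Z$. Its first assumption holds since $f$ is
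continuous.

For the second, let $h$ generate $I(Z)$, let $D$ exceed the degrees of the
$h_i$ and set $\tilde h(t,x):=t^Dh(x/t)$. Let $M$ and $\gamma$ be given by
Theorem~\ref{green.thm} below for $\tilde h$, and take $m:=2M+1$. Given
$w\in W$, choose $\lambda\in K^*$ such that $|(\lambda,\lambda x)|\leq1$
for $x$ near $w$. If $x$ is close to $w$, $Q(x)\neq0$ and
$|h(x)|\leq|Q(x)|^m$, then
$$
|\tilde h(\lambda,\lambda x)|\leq|h(x)|\leq|\gamma|\,|Q(x)|^{2M}.
$$
So $\tilde h$ has a zero $(t,\xi)$ within $|Q(x)|^2$ of
$(\lambda,\lambda x)$. For $x$ close to $w$ we have $|t|\asymp|\lambda|$.
Thus $z:=\xi/t$ lies in $Z$ and $|z-x|\lesssim|Q(x)|^2$. This proves (1).

Conversely, assume (1). By Example~\ref{sepcl.exmp}, $L$ is not separably
closed, so the forms $\Phi$ are available.

\medskip
{\it Claim.} If a finite system $h$ of polynomials over $K$ has a zero
$a\in\hat K^m$, then it has a zero in $K^m$.
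\medskip

The Claim implies (2). First, it shows that $K$ is algebraically closed in
$\hat K$, hence in $L\subset\hat K$. Therefore $K$ is Henselian, and it is
not separably closed by Corollary~\ref{hens.cor}. Second, in characteristic
$p$, if an equation $\sum e_ix_i^p=0$ with $e_i\in K$ has a nonzero
solution in $\hat K$, then it has one with some $x_j=1$, hence a nonzero
one in $K$. So $\hat K$ is separable over $K$ by Mac Lane's criterion.

To prove the Claim, suppose that $h$ has no zero in $K^m$. Define
$\tilde h$ as above; its zero set in $K^{m+1}$ is the hyperplane $(t=0)$.
In $K^{m+3}$, with coordinates $(t,x,u,v)$, let $Z$ be the zero set of
$$
R:=vu^{d+1}-\Phi\bigl(u,\tilde h(t,x)\bigr).
$$
The points of $Z$ with $u=0$ form the linear space $Z_0:=(t=u=0)$. On
$Z_1:=Z\setminus Z_0$ we have $|u|^d\lesssim|v|\,|u|^{d+1}$, that is,
$1\lesssim|uv|$. So both $Z_0$ and $Z_1$ are open in $Z$ for the valuation
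topology. Set
$$
f:=0\ \mbox{ on } Z_0\quad\mbox{and}\quad
f:=\frac{t}{\Phi(v,u)}\ \mbox{ on } Z_1 .
$$
Then $f$ is continuous and hereditarily rational. The second formula is
valid on all of $Z\setminus W$, where $W:=(t=u=v=0)$, so $f$ is regular
there. By (1), it has a continuous extension $F=A/B$ with $B\neq0$ at the
point $c:=(0,0,0,1)$.

The polynomial $G:=B\cdot\bigl(A\,\Phi(v,u)-Bt\bigr)$ vanishes on $Z_1$,
which is the graph of $v=\Phi(u,\tilde h)/u^{d+1}$ over $(u\neq0)$. The
polynomial $R$ is linear in $v$, and its two coefficients are coprime since
$\Phi(0,\tilde h(1,0))\neq0$. By Gauss's lemma, $R$ divides $G$.

Now $R$ vanishes on the plane
$$
\Pi:=\bigl\{(t,ta,0,v): t,v\in\hat K\bigr\},
$$
and $B$ is not identically zero on $\Pi$ since $c\in\Pi$. Hence
$A/B=t/v^d$ at the points of $\Pi$ where $vB\neq0$. This is unbounded near
the origin, contrary to $(*)$. \qed
\medskip

The approximation result used above is Moret-Bailly's generalization
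\cite[Thm.1.2]{MB12} of Greenberg's theorem \cite{Gre}. For real closed
subfields of $\R$ it is the \L{}ojasiewicz inequality
\cite[Cor.2.6.7]{BCR}, applied to the distance from the zero set.

\begin{thm}\label{green.thm}
Let $K$ be a real closed subfield of $\R$, or a non-Archimedean Henselian
field such that $\hat K$ is separable over $K$. Let $g$ be a finite system
of polynomials on $K^n$. Then there are an integer $M\geq1$ and a
$\gamma\in K^*$ with the following property. If $x\in K^n$ and
$\rho\in K^*$ satisfy $|x|\leq1$, $|\rho|\leq1$ and
$|g(x)|\leq|\gamma\rho^M|$, then $g$ has a zero $z\in K^n$ with
$|z-x|\leq|\rho|$. \qed
\end{thm}

\end{document}
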